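\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{dfn*}{Definition}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\Fit}{Fit}

\keywords{Engel elements, Baer radical, exterior algebras}
\subjclass[2020]{20F45, 20F19, 20E15}

\begin{document}

\title[Left 3-Engel elements and the Baer radical]{Locally nilpotent groups with trivial Baer radical that are generated by one class of left 3-Engel elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct a locally finite $p$-group $G$ with a left $3$-Engel element $x\neq 1$ such that $G=\langle x\rangle^G$ and no non-trivial subnormal subgroup of $G$ satisfies a law. The construction also yields a torsion-free locally nilpotent group with these properties, and an insoluble $p$-group of finite exponent generated by one conjugacy class of left $3$-Engel elements.
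\end{abstract}

\maketitle

\section{Introduction}

An element $a$ of a group $G$ is called a left $n$-Engel element if the left-normed commutator
$$[g,{}_n\,a]=[g,\underbrace{a,\ldots,a}_{n}]$$
is trivial for all $g\in G$. It is a bounded left Engel element if this holds for some $n$, and a left Engel element if $n$ is allowed to depend on $g$. Such elements are studied by comparing them with the radicals
$$\Fit(G)\leq B(G)\leq HP(G).$$
The Fitting subgroup $\Fit(G)$ consists of the elements with nilpotent normal closure, the Baer radical $B(G)$ of the elements $a$ with $\langle a\rangle$ subnormal, and the Hirsch--Plotkin radical $HP(G)$ of the elements with locally nilpotent normal closure. Gruenberg \cite{Gr} proved that in a soluble group the left Engel elements form $HP(G)$ and the bounded left Engel elements form $B(G)$. Robinson \cite[p.~63]{Ro} asked whether the second statement holds for radical groups, a class that contains all locally nilpotent groups (see also the survey \cite{Ab2}).

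A left $2$-Engel element has abelian normal closure, and so lies in all three radicals. For large $n$, the infinite Burnside groups of $2$-power exponent \cite{Iv,Ly} give left $n$-Engel elements that lie in none of them. The first case in which the position is unclear is $n=3$. Jabara and Traustason \cite{JT} proved that left $3$-Engel elements of odd order lie in $HP(G)$. Hadjievangelou and Traustason \cite{HT2} extended this to \emph{strong} left $3$-Engel elements. These are the elements any two of whose conjugates generate a nilpotent group of class at most $2$, and any three a nilpotent group of class at most $3$.

For right $3$-Engel elements, defined by $[a,g,g,g]=1$ for all $g$, much more is true: by a theorem of Newell \cite{Ne} the normal closure is nilpotent of class at most $3$. One would like to know how much of this survives for left $3$-Engel elements. Noce, Tracey and Traustason \cite{NTT} found a locally finite $2$-group with a left $3$-Engel element $x$ outside the Fitting subgroup, and further $2$-groups of this kind are given in \cite{HT1}. Hadjievangelou, Noce and Traustason \cite{HNT} did the same for all odd primes. In each of these groups the Fitting subgroup has prime index. In the examples for odd primes $\langle x\rangle^G$ is metabelian, so that $G=B(G)$ by Gruenberg's theorem. It thus remained possible that a left $3$-Engel element of odd or infinite order is always subnormal, or that a non-trivial left $3$-Engel element always forces a non-trivial abelian normal subgroup in its normal closure. We show that nothing of this kind is true.

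\begin{thmA}
Let $p$ be a prime. There is a countable locally finite $p$-group $G$ with an element $x$ of order $p$ such that
\begin{enumerate}
\item any $r$ conjugates of $x$ generate a nilpotent group of class less than $4r/3$, so that $x$ is a strong left $3$-Engel element;
\item $G=\langle x\rangle^G$;
\item no non-trivial subnormal subgroup of $G$ satisfies a non-trivial law.
\end{enumerate}
There is also a countable torsion-free locally nilpotent group $G$ with an element $x\neq1$ satisfying (1)--(3). In both cases every element of $G$ is a bounded left Engel element, while $B(G)=1$.
\end{thmA}

\begin{thmB}
For every prime $p$ there is an insoluble locally finite group $K$ of exponent dividing $p^{14}$ with a strong left $3$-Engel element $x$ such that $K=\langle x\rangle^K$.
\end{thmB}

Thus, for $p$-groups and for torsion-free groups alike, the local nilpotence of $\langle x\rangle^G$ obtained in \cite{JT,HT2} cannot be supplemented by subnormality, solubility or any law, even after passing from $x$ to another non-trivial element of $\langle x\rangle^G$. In Robinson's question the two sets can be the whole group and the trivial subgroup. We do not claim a negative answer to that question as such to be new. Although it is not stated in \cite{NTT}, the commutator relations there show that the involution $x$ is not subnormal. We also stress that our groups are locally nilpotent. We have not settled whether a left $3$-Engel involution of an arbitrary group lies in the Hirsch--Plotkin radical.

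Our groups consist of automorphisms of a limit of exterior algebras. Coefficients of square zero are also the basis of \cite{NTT,HT1}, and Grassmann variables are a classical source of prime non-associative algebras with absolute zero divisors \cite{Pc,MZ}. The use of infinitely divisible coefficients to obtain a perfect group is in the spirit of \cite{VW}. In \cite{NTT,HT1} the coefficients are fixed by the group, and this is what produces abelian normal subgroups. Here the group moves its own coefficients.

In Section 2 we show by a counting argument that certain automorphisms are left $3$-Engel elements. In Section 3 we define the pair $(G,x)$. We prove that $G=\langle x\rangle^G$ in Section 4, and we deal with the subnormal subgroups of $G$ in Section 5. The group $K$ is found inside $G$ in Section 6.

\section{The automorphisms $1+T$}

Throughout, $k$ is either $\mathbb F_p$ or $\mathbb Z$. In this section $R$ is the union of an ascending chain of exterior algebras over $k$, where the inclusions preserve parity. Thus even elements of $R$ are central, and odd elements anticommute and have square zero. All derivations and automorphisms are $k$-linear and preserve parity. They are written on the left, and $[g,h]=g^{-1}h^{-1}gh$. A derivation of an exterior algebra is specified by assigning an arbitrary odd element to each generator, and an even element times a derivation is again a derivation.

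\begin{dfn*}
A derivation $T$ of $R$ is \emph{special} if $T=\theta_1\theta_2\theta_3\theta_4D$ for some odd elements $\theta_1,\ldots,\theta_4$ and some derivation $D$.
\end{dfn*}

\begin{lem}\label{count}
Let $T_1,\ldots,T_r$ be special derivations and suppose that $3n\geq 4r$. Then $T_{i_1}\cdots T_{i_n}=0$ for all $i_1,\ldots,i_n\in\{1,\ldots,r\}$.
\end{lem}

\begin{proof}
Write $T_i=\theta_{i1}\theta_{i2}\theta_{i3}\theta_{i4}D_i$, apply the product to an even or odd element $f$, and expand by the Leibniz rule. Each term is a product of $4n+1$ factors, namely $f$ and the $4n$ occurrences of the $\theta_{ij}$, with the $n$ derivations $D_{i_1},\ldots,D_{i_n}$ distributed among them. The last derivation can only act on $f$. Hence at most $n-1$ occurrences of the $\theta_{ij}$ are differentiated, and at least $3n+1>4r$ are not. So some $\theta_{ij}$ occurs twice undifferentiated. The factors commute up to sign and $\theta_{ij}^2=0$, so the term vanishes.
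\end{proof}

In particular $T^2=0$ for a special derivation $T$. We also have $T(u)T(v)=0$ for all $u,v\in R$. Therefore $1+T$ is an automorphism of $R$, and $(1+T)^j=1+jT$ for all integers $j$.

\begin{pr}\label{engel}
Let $T_1,\ldots,T_r$ be special derivations. The group $\langle 1+T_1,\ldots,1+T_r\rangle$ is nilpotent of class less than $4r/3$. It is a finite $p$-group if $k=\mathbb F_p$ and is torsion-free if $k=\mathbb Z$. For each special $T$, all conjugates of $1+T$ in $\Aut(R)$ have the form $1+T'$ with $T'$ special, and $1+T$ is a strong left $3$-Engel element of $\Aut(R)$.
\end{pr}

\begin{proof}
Let $A$ be the non-unital $k$-algebra generated by $T_1,\ldots,T_r$ and let $n=\lceil 4r/3\rceil$. By Lemma \ref{count} we have $A^n=0$, so the group $1+A$ has class at most $n-1$. If $k=\mathbb F_p$, then $A$ is finite and $1+A$ is a finite $p$-group. If $k=\mathbb Z$, then $A$ embeds in a nilpotent $\mathbb Q$-algebra and $1+A$ is torsion-free.

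If $T=\theta_1\theta_2\theta_3\theta_4D$ and $\gamma\in\Aut(R)$, then
$$\gamma T\gamma^{-1}=\gamma(\theta_1)\gamma(\theta_2)\gamma(\theta_3)\gamma(\theta_4)\,\gamma D\gamma^{-1}$$
is special. So two conjugates of $a=1+T$ generate a group of class at most $2$, and three generate a group of class at most $3$. Since $[g,a]\in\langle a,a^g\rangle$, we get $[g,a,a,a]=1$ for all $g\in\Aut(R)$.
\end{proof}

\begin{lem}\label{rules}
(a) Let $S=mD$ and $T=m'D'$ be special, where $m,m'$ are even and $D,D'$ are commuting derivations with $D'(m)=0$. Then $[1+S,1+T]=1+mD(m')D'$.

(b) Let $t\geq4$ be even. If one of the odd elements $\theta_1,\ldots,\theta_t$, or the derivation $D$, is written as a sum, then $1+\theta_1\cdots\theta_tD$ is the product of the automorphisms corresponding to the summands.
\end{lem}

\begin{proof}
(a) Products of length $3$ in $S,T$ vanish by Lemma \ref{count}, and $S^2=T^2=0$. Hence $[1+S,1+T]=1+ST-TS$, and $ST-TS=mD(m')D'$.

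(b) Any two of the resulting special derivations have two odd factors $\theta,\theta'$ in common. Their product is zero, because $\theta\theta'D_1(\theta\theta'f)=0$ for every derivation $D_1$ and every $f\in R$.
\end{proof}

For the rest of this section suppose that $R$ is the graded tensor product of a subalgebra $\Lambda'$ and the exterior algebra on generators $\xi_i$, $i\in F$. Let $R^{(i)}$ be the subalgebra generated by $\Lambda'$ and the $\xi_j$ with $j\neq i$. For odd $y\in R^{(i)}$, let $\sigma_i(y)$ be the automorphism that fixes $R^{(i)}$ pointwise and sends $\xi_i$ to $\xi_i+y$. Since $R=R^{(i)}\oplus R^{(i)}\xi_i$, the map $\sigma_i(y)-1$ is the derivation that kills $R^{(i)}$ and sends $\xi_i$ to $y$. Clearly $\sigma_i(y)\sigma_i(y')=\sigma_i(y+y')$.

\begin{lem}\label{subst}
Let $\gamma\in\Aut(R)$ satisfy $\gamma(\xi_i)=\xi_i$ and $\gamma(R^{(i)})=R^{(i)}$. If a subgroup $N$ of $\Aut(R)$ contains one of $\gamma$, $\sigma_i(y)$ and is normalised by the other, then $\sigma_i(\gamma(y)-y)\in N$.
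\end{lem}

\begin{proof}
We have $\gamma\sigma_i(y)\gamma^{-1}=\sigma_i(\gamma(y))$, and so $\gamma\sigma_i(y)\gamma^{-1}\sigma_i(y)^{-1}=\sigma_i(\gamma(y)-y)$.
\end{proof}

\begin{dfn*}
Assume that $0\notin F$ and put $\xi_0=1$. A \emph{type} is a pair $(j,i)$ with $i\in F$, $j\in F\cup\{0\}$ and $j\neq i$. If $u\in\Lambda'$ and $u\xi_j$ is odd, we say that $\sigma_i(u\xi_j)$ has type $(j,i)$ and \emph{coefficient} $u$.
\end{dfn*}

\begin{lem}\label{types}
Suppose that $|F|\geq5$, and let $(j,i)$ and $(j',i')$ be types with $j\neq0$. There is a list of two or three types with the following property. If a subgroup $N$ contains an automorphism of type $(j,i)$, and is normalised by an automorphism of each listed type, then $N$ contains an automorphism of type $(j',i')$ whose coefficient is, up to sign, the product of the coefficients of all these automorphisms. Only the last type in the list can have first entry $0$.
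\end{lem}

\begin{proof}
Choose $l\in F\setminus\{i,j,i',j'\}$ and take the list $(l,j)$, $(i,i')$, $(j',l)$, omitting the middle term if $i=i'$. Let the coefficients be $u$ and $u_1,u_2,u_3$. We apply Lemma \ref{subst} repeatedly and ignore signs. From $\gamma=\sigma_j(u_1\xi_l)$ and $\sigma_i(u\xi_j)$ we obtain $\sigma_i(uu_1\xi_l)\in N$. If $i\neq i'$, we take this element as $\gamma$, and with $\sigma_{i'}(u_2\xi_i)$ we obtain $\sigma_{i'}(uu_1u_2\xi_l)\in N$. Finally $\gamma=\sigma_l(u_3\xi_{j'})$ replaces $\xi_l$ by $u_3\xi_{j'}$.
\end{proof}

\section{The group $G$}

We first construct the algebra on which $G$ acts. Let $I=\{1,\ldots,6\}$. We define finite sets $\Omega_0,\Omega_1,\ldots$, disjoint from $I\cup\{0\}$ and from each other, and we let $R_n$ be the exterior algebra over $k$ on the generators $\xi_a$, $a\in I\cup\Omega_n$.

The set $\Omega_0$ has one element. Given $\Omega_n$, let $S_n=\{1,\ldots,|\Omega_n|\}$. Let $\Delta_{n+1}$ consist of the pairs $(a,s)\in\Omega_n\times S_n$ together with eight further elements for each $s\in S_n$. The product of the eight corresponding generators is denoted by $c_s$ (the level $n$ will be clear from the context). Finally $\Omega_{n+1}$ is the disjoint union of $\Delta_{n+1}$ and a set $\Phi_{n+1}$ of new elements, where for $n\geq1$
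\begin{equation}\label{size}
|\Phi_n|=1+9f_n^{\,4n+2},\qquad f_n=|\Delta_n|+7.
\end{equation}
The sets $\Phi_n$ provide a supply of unused generators, and the exact size matters only in Section 5.

Define a homomorphism $R_n\to R_{n+1}$ by fixing $\xi_1,\ldots,\xi_6$ and letting
\begin{equation}\label{split}
\xi_a\mapsto\sum_{s\in S_n}c_s\,\xi_{(a,s)}\qquad(a\in\Omega_n).
\end{equation}
It preserves parity, and it is injective. Indeed, let $\xi_J$ be a monomial in $\xi_1,\ldots,\xi_6$ and let $a_1,\ldots,a_t\in\Omega_n$ be distinct. The monomial $\xi_Jc_1\cdots c_t\xi_{(a_1,1)}\cdots\xi_{(a_t,t)}$ occurs with coefficient $\pm1$ in the image of $\xi_J\xi_{a_1}\cdots\xi_{a_t}$, and it occurs in the image of no other basis monomial. We regard these maps as inclusions and put $R=\bigcup_nR_n$. Let $\Lambda$ be the subalgebra generated by all $\xi_a$ with $a\notin I$. Then $R$ is the graded tensor product of $\Lambda$ and the exterior algebra on $\xi_1,\ldots,\xi_6$, so the automorphisms $\sigma_i(y)$ are defined for $i\in I$.

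For distinct $a\in\Omega_n$ and $b\in I\cup\Omega_n$ we define a derivation $e_{ab}$ of $R$.

If $b\in I$, then $e_{ab}$ sends $\xi_b$ to $\xi_a$ and kills $\Lambda$ and the other $\xi_i$, $i\in I$.

If $b\in\Omega_n$, then on $R_{n+t}$, for each $t\geq 0$, it sends $\xi_{(b,s_1,\ldots,s_t)}$ to $\xi_{(a,s_1,\ldots,s_t)}$ and kills all other generators of $R_{n+t}$. Here $(b,s_1,\ldots,s_t)$ denotes an iterated pair. These definitions are compatible with (\ref{split}), because the elements $c_s$ that appear in passing from $R_{n+t}$ to $R_{n+t+1}$ are killed.

In both cases $e_{ab}$ restricts to the derivation of $R_n$ that sends $\xi_b$ to $\xi_a$ and kills the other generators. From the definitions we have
\begin{equation}\label{esplit}
e_{ab}=\sum_{s\in S_n}c_s\,e_{(a,s),b}\quad(b\in I),\qquad
e_{ab}=\sum_{s\in S_n}e_{(a,s),(b,s)}\quad(b\in\Omega_n).
\end{equation}
If $a,c\in\Omega_n$ and $b,d\in I\cup\Omega_n$ with $b\neq c$ and $d\neq a$, then $e_{ab}$ and $e_{cd}$ commute. This is because both of their products kill every generator of $R_{n+t}$, for all $t\geq0$, and their Lie commutator is a derivation.

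\begin{dfn*}
An \emph{elementary automorphism of level $n$} is an automorphism $1+me_{ab}$ of $R$, where $a\in\Omega_n$ and $b\in I\cup\Omega_n$ are distinct, and $m$ is, up to sign, a monomial of even degree in the $\xi_y$ with $y\in(I\cup\Omega_n)\setminus\{a,b\}$. We require that at least four of the factors $\xi_y$ of $m$ have $y\in\Omega_n$. The number of such factors is the \emph{weight}.
\end{dfn*}

Let
$$x=\sigma_6(\xi_1\xi_2\xi_3\xi_4\xi_5).$$
Let $G_n$ be the group generated by $x$ and the elementary automorphisms of level $n$, and let $G=\langle G_1,G_2,\ldots\rangle$. Notice that $G_n$ leaves $R_n$ invariant.

\begin{lem}\label{next}
An elementary automorphism of level $n$ is a product of elementary automorphisms of level $n+1$ that have weight at least $36$ and involve only indices from $I\cup\Delta_{n+1}$. In particular $G_n\leq G_{n+1}$.
\end{lem}

\begin{proof}
Let the automorphism be $1+me_{ab}$. Expand the factors $\xi_y$ of $m$ with $y\in\Omega_n$ by (\ref{split}), one at a time, and expand $e_{ab}$ by (\ref{esplit}). By Lemma \ref{rules}(b) we obtain a product of automorphisms. In each of them every such $\xi_y$ has been replaced by a monomial $c_s\xi_{(y,s)}$ of degree $9$, and $e_{ab}$ has been replaced by one of its summands. Since $y\neq a,b$, each of these automorphisms is either trivial or of the required form.
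\end{proof}

Each of the given generators of $G$ has the form $1+T$ with $T$ special. Proposition \ref{engel} therefore gives the following.

\begin{thm}\label{one}
The group $G$ is countable and locally nilpotent. It is a locally finite $p$-group if $k=\mathbb F_p$ and is torsion-free if $k=\mathbb Z$. The element $x$ has order $p$ or infinite order accordingly, and any $r$ of its conjugates generate a nilpotent group of class less than $4r/3$. In particular $x$ is a strong left $3$-Engel element of $G$.
\end{thm}

\section{The normal subgroup $\langle x\rangle^G$}

We need one commutator relation.

\begin{lem}\label{comm}
Let $1+me_{ab}$ and $1+\xi_bm'e_{cd}$ be elementary automorphisms of level $n$. If $d\neq a$ and $\xi_d$ does not occur in $m$, then
$$[1+me_{ab},\,1+\xi_bm'e_{cd}]=1+m\xi_am'e_{cd}.$$
\end{lem}

\begin{proof}
As the second automorphism is elementary, $b\neq c$ and $\xi_b$ does not occur in $m'$. Hence $e_{ab}$ and $e_{cd}$ commute, $e_{cd}(m)=0$ and $e_{ab}(\xi_bm')=\xi_am'$. Now apply Lemma \ref{rules}(a).
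\end{proof}

\begin{thm}\label{two}
We have $G=\langle x\rangle^G$.
\end{thm}

\begin{proof}
Put $N=\langle x\rangle^G$. By Lemma \ref{next} it suffices to show that $N$ contains every elementary automorphism $1+me_{ab}$ of level $n$ and weight at least $36$ that involves only indices from $I\cup\Delta_n$. Pick $z\in\Phi_n$ and write
$$m=\pm v_1v_2v_3v_4v_5v_6\,\xi_c\,m',$$
where $c\in\Delta_n$ and each $v_j$ is a product of five generators with indices in $\Delta_n$. Then $m'$ has odd degree and at least five factors with indices in $\Delta_n$. Signs can be ignored, since $(1+T)^{-1}=1-T$ for special $T$.

For $1\leq j\leq5$ the automorphism $\sigma_j(v_j)$ is elementary of level $n$. Starting from $x$ and applying Lemma \ref{subst} with $\gamma=\sigma_j(v_j)$ for $j=1,\ldots,5$, we replace each $\xi_j$ by $v_j$. This gives
$$\sigma_6(v_1\cdots v_5)\in N.$$
This element is $1+m_1e_{c'6}$, where $v_1\cdots v_5=m_1\xi_{c'}$. By Lemma \ref{comm} its commutator with the elementary automorphism $1+\xi_6v_6e_{cz}$ is
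$$1+v_1\cdots v_6\,e_{cz}\in N.$$
The index $b$ is different from $c$, and $\xi_b$ does not occur in $v_1\cdots v_6$, because $\xi_b$ does not occur in $m$. So Lemma \ref{comm} applies once more, now with the elementary automorphism $1+\xi_zm'e_{ab}$. It gives $1+v_1\cdots v_6\xi_cm'e_{ab}\in N$, as required.
\end{proof}

\section{The subnormal subgroups of $G$}

Fix $n\geq2$ and $h\in\Phi_n$. Put $F=I\cup\Delta_n\cup\{h\}$ and $f=|F|=f_n$. Let $\Lambda'$ be the exterior algebra on the generators with indices in $\Phi_n\setminus\{h\}$. Then $R_n$ is the graded tensor product of $\Lambda'$ and the exterior algebra on the $\xi_i$, $i\in F$. Until Theorem \ref{three} we work in $\Aut(R_n)$, and the automorphisms $\sigma_i(y)$ and their types refer to this decomposition. There are $f^2$ types.

\begin{dfn*}
A \emph{move} is an automorphism $\sigma_i(u\xi_j)$ of some type $(j,i)$ whose coefficient $u$ is a non-zero scalar multiple of a monomial in $\Lambda'$. The set of indices of this monomial is the \emph{block} of the move. A \emph{kit} consists of one move of each type, with pairwise disjoint blocks. Several kits are \emph{disjoint} if all their blocks are pairwise disjoint.
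\end{dfn*}

Let $\pi:G_n\to\Aut(R_n)$ be the restriction map.

\begin{lem}\label{start}
The group $\pi(G_n)$ contains $f^{4n}$ disjoint kits.
\end{lem}

\begin{proof}
Let $(j,i)$ be a type and let $u$ be a monomial in $\Lambda'$, of degree $9$ if $j=0$ and of degree $8$ otherwise. Write $u\xi_j=m\xi_a$, where $\xi_a$ is a factor of $u$. Then $1+me_{ai}$ is elementary of level $n$ and restricts to $\sigma_i(u\xi_j)$. So a kit can be formed from any $9f^2$ indices in $\Phi_n\setminus\{h\}$, and the claim follows from (\ref{size}).
\end{proof}

The next proposition shows that kits pass down to normal subgroups. Let $A$ be the subalgebra of $R_n$ generated by the $\xi_i$ with $i\in I\cup\Delta_n$.

\begin{pr}\label{descent}
Let $N\trianglelefteq M\leq\Aut(R_n)$. Suppose that $N$ contains an element $g\neq1$ that fixes $\xi_a$ for all $a\in\Phi_n$ and satisfies $g(A)=A$. If $M$ contains $f^4r$ disjoint kits, then $N$ contains $r$ disjoint kits.
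\end{pr}

\begin{proof}
Suppose that we are given $f^2$ disjoint kits in $M$. We show that $N$ contains a move of any prescribed type whose block lies in the union of their blocks. Doing this $f^2r$ times, with different kits each time, proves the proposition. Every move of $M$ used below is taken from a different one of the given kits.

Choose $a\in I\cup\Delta_n$ such that $w=g(\xi_a)-\xi_a\neq0$. Then $w$ is an odd element of $A$. Take a move $\sigma_h(u_0\xi_a)$. Lemma \ref{subst} with $\gamma=g$ gives
$$\sigma_h(u_0w)\in N.$$
Let $\xi_{a_1}\cdots\xi_{a_t}$ be a monomial of maximal degree occurring in $w$, so that $t$ is odd and $t<f$. For $s=1,\ldots,t-1$ we apply Lemma \ref{subst} with $\gamma$ a move $\sigma_{a_s}(u_s)$ of type $(0,a_s)$. This replaces the argument of $\sigma_h$ by its image under the derivation that sends $\xi_{a_s}$ to $u_s$ and kills the other generators. Only those monomials of $w$ that contain all of $\xi_{a_1},\ldots,\xi_{a_{t-1}}$ survive. They have odd degree at most $t$, and hence degree exactly $t$. Thus
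$$\sigma_h\Big(u_0u_1\cdots u_{t-1}\sum_{b\in I\cup\Delta_n}\lambda_b\xi_b\Big)\in N,\qquad\lambda_b\in k,\quad\lambda_{a_t}\neq0.$$
Choose $l\in F\setminus\{h,a_t\}$ and apply Lemma \ref{subst} with $\gamma$ a move $\sigma_{a_t}(u_t\xi_l)$. We obtain
$$\sigma_h(\lambda_{a_t}u_0u_1\cdots u_t\,\xi_l)\in N.$$
The blocks are disjoint and $k$ is an integral domain, so this is a move of type $(l,h)$. By Lemma \ref{types}, at most three further moves of $M$ turn it into a move in $N$ of the prescribed type. Altogether we have used at most $t+4\leq f+3\leq f^2$ moves of $M$, and the block of the result is the union of their blocks.
\end{proof}

Write $\UT_f(k)$ for the group of upper unitriangular $f\times f$ matrices over $k$.

\begin{lem}\label{ut}
The group generated by a kit has a subgroup isomorphic to $\UT_f(k)$.
\end{lem}

\begin{proof}
Denote the generators $\xi_i$, $i\in F$, by $\zeta_1,\ldots,\zeta_f$. For $1\leq s<f$ the kit contains a move $\zeta_{s+1}\mapsto\zeta_{s+1}+u_s\zeta_s$, where $u_s$ is even. For $\mu=(\mu_{ij})\in\UT_f(k)$, let $\gamma_\mu$ be the endomorphism of $R_n$ that fixes $\Lambda'$ pointwise and is given by
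$$\zeta_j\mapsto\zeta_j+\sum_{i<j}\mu_{ij}\,u_iu_{i+1}\cdots u_{j-1}\,\zeta_i.$$
Then $\gamma_\mu\gamma_\nu=\gamma_{\mu\nu}$. The homomorphism $\mu\mapsto\gamma_\mu$ is injective, because the $u_s$ have disjoint blocks. The matrices with a single non-zero off-diagonal entry $1$ in position $(s,s+1)$ generate $\UT_f(k)$, and their images are the moves above.
\end{proof}

\begin{thm}\label{three}
Every non-trivial subnormal subgroup $H$ of $G$ has a section isomorphic to $\UT_m(k)$ for each $m$. In particular $H$ satisfies no non-trivial law.
\end{thm}

\begin{proof}
Let $H=H_0\trianglelefteq H_1\trianglelefteq\cdots\trianglelefteq H_d=G$ and let $1\neq g\in H$. Choose $n\geq\max(d,2)$ so large that $g\in G_{n-1}$, that $g$ acts non-trivially on $R_n$, and that $f_n\geq m$. We use the notation above for this $n$. By Lemma \ref{next}, the element $\pi(g)$ fixes $\xi_a$ for all $a\in\Phi_n$ and maps $A$ onto $A$.

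The groups $M_s=\pi(H_s\cap G_n)$ form a series $M_0\trianglelefteq\cdots\trianglelefteq M_d=\pi(G_n)$, and each of them contains $\pi(g)\neq1$. By Lemma \ref{start} and $d$ applications of Proposition \ref{descent}, the group $M_0$ contains $f^{4(n-d)}\geq1$ disjoint kits. Lemma \ref{ut} now shows that $\UT_m(k)$ is a section of $H$.

The group $\UT_m(\mathbb Z)$ maps onto $\UT_m(\mathbb F_2)$. So in either case there is a prime $q$ such that every finite $q$-group is a section of $H$. As free groups are residually finite $q$-groups, $H$ satisfies no non-trivial law.
\end{proof}

\begin{proof}[Proof of Theorem A]
Statements (1)--(3) are Theorems \ref{one}, \ref{two} and \ref{three}, and (3) implies that $B(G)=1$. Let $g\in G$. By (2), $g$ is a product of $t$ conjugates of $x^{\pm1}$ for some $t$. For any $y\in G$, both $g$ and $[y,g]$ lie in a subgroup generated by $2t$ conjugates of $x$, and by (1) this subgroup has class less than $3t$. Hence $[y,{}_{3t}\,g]=1$ for all $y\in G$.
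\end{proof}

\section{The subgroup $K$}

In this section $k=\mathbb F_p$, and types refer to the decomposition of $R$ with $F=I$ and $\Lambda'=\Lambda$. Let $K$ be generated by $x$ and all automorphisms $\sigma_i(u\xi_j)$, where $(j,i)$ is a type and, for some $n$, the coefficient $u$ is a monomial of degree at least $5$ in the $\xi_a$ with $a\in\Omega_n$. These automorphisms are elementary, so $K\leq G$. Clearly $K\neq\langle x\rangle$.

\begin{lem}\label{Kclosure}
We have $K=\langle x\rangle^K$.
\end{lem}

\begin{proof}
By (\ref{split}) and the additivity of $\sigma_i$, it suffices to show that $\langle x\rangle^K$ contains each generator $\sigma_{i'}(u\xi_{j'})$ for which $u$ has degree at least $45$. Choose four disjoint products $v_1,\ldots,v_4$ of five factors of $u$. Lemma \ref{subst} with $\gamma=\sigma_j(v_j)$ for $j=1,\ldots,4$ gives
$$\sigma_6(v_1v_2v_3v_4\,\xi_5)\in\langle x\rangle^K.$$
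Now use Lemma \ref{types} to pass from type $(5,6)$ to type $(j',i')$. For each listed type except the last, take as coefficient a product of six further factors of $u$. For the last, take the product of the remaining factors. There are at least $13$ of these, and their number has the same parity as the degree of $u$. The automorphisms so chosen are generators of $K$, and we obtain $\sigma_{i'}(\pm u\xi_{j'})\in\langle x\rangle^K$.
\end{proof}

\begin{lem}\label{exp}
The exponent of $K$ divides $p^{14}$.
\end{lem}

\begin{proof}
Let $P$ be the ideal of $\Lambda$ generated by the $\xi_a$, $a\notin I$. An odd element of $P$ has square zero. An even element of $P$ is a sum of commuting monomials of square zero in some $R_n$, and so its $p$-th power is zero.

The algebra $R$ is a free right $\Lambda$-module on the $64$ monomials in $\xi_1,\ldots,\xi_6$, and $K$ acts $\Lambda$-linearly. All generators of $K$ other than $x$ act trivially on $R/RP$. So for $g\in K$ the matrix of $U=g^p-1$ has its $2^{12}$ entries in $P$, and each entry is even or odd. The entries commute up to sign, and in a product of $2^{12}p$ of them one occurs at least $p$ times. Hence $U^{2^{12}p}=0$. As $p^{13}\geq2^{12}p$, we get $g^{p^{14}}=1+U^{p^{13}}=1$.
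\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{one}, the group $K$ is locally finite and $x$ is a strong left $3$-Engel element of $K$. Since $\langle x\rangle^K=K\neq\langle x\rangle$, the subgroup $\langle x\rangle$ is not subnormal in $K$. In a soluble group every bounded left Engel element generates a subnormal subgroup \cite[Theorem 4]{Gr}, so $K$ is insoluble. Lemmas \ref{Kclosure} and \ref{exp} give the remaining statements.
\end{proof}

\begin{rem*}
Several features of Theorem A are forced. The Engel length $3$ cannot be lowered, since left $2$-Engel elements have abelian normal closure. In the $p$-group case $x$ must have order exactly $p$, since Abdollahi \cite[Theorem 1.1]{Ab1} proved that $x^p\in B(G)$ for every left $3$-Engel element $x$ of $p$-power order. Finally, by \cite{HT2} a group satisfying (1) and (2) is locally nilpotent, so it cannot be finitely generated unless it is cyclic.
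\end{rem*}

\begin{thebibliography}{99}

\bibitem{Ab1} A. Abdollahi, Left 3-Engel elements in groups, \emph{J. Pure Appl. Algebra} \textbf{188} (2004), 1--6.

\bibitem{Ab2} A. Abdollahi, Engel elements in groups, in \emph{Groups St Andrews 2009 in Bath}, Vol.~1, Cambridge University Press, 2011; arXiv:1002.0309.

\bibitem{Gr} K. W. Gruenberg, The Engel elements of a soluble group, \emph{Illinois J. Math.} \textbf{3} (1959), 151--168.

\bibitem{HNT} A. Hadjievangelou, M. Noce and G. Traustason, Locally finite $p$-groups with a left 3-Engel element whose normal closure is not nilpotent, \emph{Internat. J. Algebra Comput.} \textbf{31} (2021), 135--160.

\bibitem{HT1} A. Hadjievangelou and G. Traustason, Left 3-Engel elements in locally finite 2-groups, arXiv:2110.15685.

\bibitem{HT2} A. Hadjievangelou and G. Traustason, Sandwich groups and (strong) left 3-Engel elements in groups, arXiv:2303.16693.

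\bibitem{Iv} S. V. Ivanov, The free Burnside groups of sufficiently large exponents, \emph{Internat. J. Algebra Comput.} \textbf{4} (1994), 1--308.

\bibitem{JT} E. Jabara and G. Traustason, Left 3-Engel elements of odd order in groups, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 1921--1927.

\bibitem{Ly} I. G. Lysenok, Infinite Burnside groups of even exponent, \emph{Izv. Math.} \textbf{60} (1996), 453--654.

\bibitem{MZ} Yu. A. Medvedev and E. I. Zelmanov, Some counterexamples in the theory of Jordan algebras, in \emph{Nonassociative Algebraic Models}, Nova Science, 1992, 1--16.

\bibitem{Ne} M. L. Newell, On right-Engel elements of length three, \emph{Proc. Roy. Irish Acad. Sect. A} \textbf{96} (1996), 17--24.

\bibitem{NTT} M. Noce, G. Tracey and G. Traustason, A left 3-Engel element whose normal closure is not nilpotent, \emph{J. Pure Appl. Algebra} \textbf{224} (2020), 1092--1101.

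\bibitem{Pc} S. V. Pchelintsev, Prime algebras and absolute zero divisors, \emph{Math. USSR-Izv.} \textbf{28} (1987), 79--98.

\bibitem{Ro} D. J. S. Robinson, \emph{Finiteness Conditions and Generalized Soluble Groups, Part 2}, Springer, 1972.

\bibitem{VW} M. R. Vaughan-Lee and J. Wiegold, Countable locally nilpotent groups of finite exponent with no maximal subgroups, \emph{Bull. London Math. Soc.} \textbf{13} (1981), 45--46.

\end{thebibliography}

\end{document}
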